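\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the mean-field limit for sparse IF networks]{A short proof of the mean-field limit for sparse networks of integrate and fire neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jabin and Zhou on the mean-field limit of sparse, non-exchangeable networks of integrate-and-fire neurons: if the tree-indexed observables converge initially, then they converge at all later times. We approximate the input of each neuron by Picard iteration. By the Stone--Weierstrass theorem, every iterate is a uniform limit of polynomials in the initial potentials and the weights, indexed by trees, and the averages of these polynomials converge by assumption. No hierarchy of equations, Sobolev norm or commutator estimate is needed. The argument allows arbitrarily correlated initial data, and it requires neither diffusion nor exponential moments.
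\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article revisits the large population limit of integrate-and-fire (IF) neurons whose connections obey a mean-field scaling but have no other structure. Jabin and Zhou \cite{JZ} described this limit through \emph{observables}, which are weighted sums of joint laws indexed by trees, and proved that their convergence is propagated in time.

Their proof derives an approximate hierarchy of equations for the observables and establishes its stability in weighted, tensorized negative Sobolev norms. We show that the evolution of the observables need not be studied at all. An observable at time $t$ can be approximated, uniformly in the size of the network, by a finite linear combination of observables at time $0$. The theorem then follows from the triangle inequality.

\subsection{The network of IF neurons}

Fix $t_*>0$, a constant $\sigma\ge0$, a drift $\mu\in W^{1,\infty}(\R)$ and a non-negative firing rate $\nu\in W^{1,\infty}(\R)$. The potentials $X^i=X^{i;N}$ and the spike counts $S^i$, $1\le i\le N$, solve
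\begin{equation}\label{eq:network}
\begin{aligned}
X^i_t&=X^i_0+\int_0^t\mu(X^i_s)\,\rd s+\sigma B^i_t+H^i_t-\int_0^tX^i_{s^-}\,\rd S^i_s,\\
S^i_t&=\int_0^t\!\!\int_0^\infty\mathbf 1\{z\le\nu(X^i_{s^-})\}\,\Pi^i(\rd z,\rd s),
\qquad H^i_t=\sum_{j\ne i}w_{i,j;N}\,S^j_t .
\end{aligned}
\end{equation}
The $B^i$ are standard Brownian motions and the $\Pi^i$ are Poisson measures with Lebesgue intensity. These $2N$ noises are independent of each other and of the vector $X_0=(X^i_0)_{i\le N}$, whose law is arbitrary. The diagonal weights play no role in the dynamics or in the observables below, so we set $w_{i,i;N}=0$. We write $\bar w_N=\max_{i,j}|w_{i,j;N}|$.

For identical weights, mean-field limits of such models were obtained in \cite{DGLP,FL}. The sparse scaling considered here, with bounded sums of weights and $\bar w_N\to0$, was treated by Jabin, Poyato and Soler \cite{JPS} for smooth interactions and independent initial data. They introduced a tree-indexed hierarchy for that purpose, and their method was recently extended to non-conservative systems in \cite{GwRy,Ry}. For dense networks, with weights $O(1/N)$, IF neurons without diffusion are treated in \cite{JSZ} by means of graphons, and \cite{Zh} relates the observables of smooth systems to fractional isomorphism of graphs. These two works do not cover the sparse scaling, and we know of no proof of Theorem~\ref{thm:JZ} below other than the original one.

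\subsection{The observables and the limiting equation}

Let $\cT$ be the set of trees $T$ on $\{1,\dots,k\}$, $k=|T|\ge1$, rooted at $1$, in which each vertex $m\ge2$ has a parent $p(m)<m$.

\begin{defi}[\cite{JZ}]
For $T\in\cT$ and $\mathbf i=(i_1,\dots,i_k)\in\{1,\dots,N\}^k$, let
\[
w_{N,T}(\mathbf i)=\prod_{m=2}^kw_{i_{p(m)},i_m;N},\qquad
\tau_N(T)(t)=\frac1N\sum_{i_1,\dots,i_k\ \mathrm{distinct}}w_{N,T}(\mathbf i)\,\law(X^{i_1}_t,\dots,X^{i_k}_t).
\]
The measure $|\tau_N|(T)(t)$ is defined in the same way with $|w_{N,T}(\mathbf i)|$.
\end{defi}

\begin{lem}\label{lem:weights}
If $\max_i\sum_j|w_{i,j;N}|\le M$, then
\[
\frac1N\sum_{\mathbf i}|w_{N,T}(\mathbf i)|\le M^{k-1},\qquad
\frac1N\sum_{\mathbf i\ \mathrm{with\ a\ repeated\ index}}|w_{N,T}(\mathbf i)|\le k^2M^{k-2}\,\bar w_N .
\]
\end{lem}

\begin{proof}
Sum over $i_k,i_{k-1},\dots,i_2$ in this order. When its turn comes, $i_m$ appears in only one factor, and summing over it costs at most $M$. Under a constraint $i_m=i_l$ with $l<m$, that sum has a single term and costs at most $\bar w_N$. There are fewer than $k^2$ pairs $l<m$.
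\end{proof}

The limiting connections are described by a kernel $w$ in the space $\mathcal W$ of signed measures on $[0,1]^2$ such that both marginals of $|w|$ have bounded densities. We fix a disintegration $w=\rd\xi\,w(\xi,\rd\zeta)$ with $\sup_\xi|w|(\xi,[0,1])<\infty$. The condition on the second marginal gives
\begin{equation}\label{eq:null}
A\subset[0,1]\text{ Lebesgue null}\quad\Longrightarrow\quad|w|(\xi,A)=0\ \text{ for a.e. }\xi .
\end{equation}
Thus $\phi\mapsto\int\phi(\zeta)\,w(\cdot,\rd\zeta)$ is well defined on $L^\infty([0,1])$. It is also bounded for the $L^1$ norm, so it is the operator constructed by density in \cite{JPS,JZ}. The Vlasov equation is
\begin{equation}\label{eq:vlasov}
\begin{gathered}
\partial_tf+\partial_x(\mu_f^*f)-\frac{\sigma^2}2\partial_x^2f+\nu f-\delta_0J_f=0,\\
J_f(t,\xi)=\int_\R\nu(x)f(t,\xi,\rd x),\qquad
\mu_f^*(t,\xi,x)=\mu(x)+\int_0^1J_f(t,\zeta)\,w(\xi,\rd\zeta).
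\end{gathered}
\end{equation}
We consider distributional solutions $f\in L^\infty([0,t_*]\times[0,1];\mathcal M_+(\R))$. As usual, values at a given time refer to the representative that is weak-* continuous in $t$. Since masses and coefficients are bounded, the equation means that for a.e.\ $\xi$, all $t\le t_*$ and all $u\in C_b^{1,2}([0,t]\times\R)$,
\begin{equation}\label{eq:weak}
\Big[\langle f(s,\xi),u(s,\cdot)\rangle\Big]_{s=0}^{s=t}
=\int_0^t\Big\langle f(s,\xi),\ \partial_su+\mu_f^*\partial_xu+\frac{\sigma^2}2\partial_x^2u+\nu\,\big(u(s,0)-u\big)\Big\rangle\,\rd s .
\end{equation}
The limiting observables are
\[
\tau_\infty(T)(t)=\int_{[0,1]^k}\bigotimes_{m=1}^kf(t,\xi_m)\;w_T(\rd\xi),\qquad
w_T(\rd\xi)=\rd\xi_1\prod_{m=2}^kw(\xi_{p(m)},\rd\xi_m).
\]
By \eqref{eq:null} and induction, the one-dimensional marginals of $|w_T|$ do not charge Lebesgue null sets.

\subsection{Main result}

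Our goal is the following statement, which is Theorem~1.6 of \cite{JZ}. We use the numbering of its first arXiv version.

\begin{thm}[Jabin--Zhou]\label{thm:JZ}
Let $\sigma>0$. Consider solutions of \eqref{eq:network} along a sequence $N\to\infty$, and a solution $f$ of \eqref{eq:vlasov} with kernel $w\in\mathcal W$. Suppose that
\begin{itemize}
\item[(a)] $\sup_N\max_i\sum_j|w_{i,j;N}|<\infty$ and $\sup_N\max_j\sum_i|w_{i,j;N}|<\infty$;
\item[(b)] $\bar w_N\to0$;
\item[(c)] for some $a,M_a>0$ and all $N$ and $T\in\cT$,
\[
\int e^{a\sum_m|z_m|}\,|\tau_N|(T)(0,\rd z)\le M_a^{|T|},\qquad
\esssup_\xi\int e^{a|x|}f(0,\xi,\rd x)\le M_a;
\]
\item[(d)] $\tau_N(T)(0)\overset{*}{\rightharpoonup}\tau_\infty(T)(0)$ for all $T\in\cT$.
\end{itemize}
Then $\tau_N(T)(t)\overset{*}{\rightharpoonup}\tau_\infty(T)(t)$ for all $T\in\cT$ and $t\in[0,t_*]$.
\end{thm}

We obtain it from a more general statement. It needs no diffusion, no moments and no bound on the column sums of the matrices.

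\begin{thm}\label{thm:main}
Let $\sigma\ge0$. Consider solutions of \eqref{eq:network} with $\sup_N\max_i\sum_j|w_{i,j;N}|<\infty$ and $\bar w_N\to0$, and a solution $f$ of \eqref{eq:vlasov} with kernel $w\in\mathcal W$. If the convergence
\begin{equation}\label{eq:conv}
\big\langle\tau_N(T)(t)-\tau_\infty(T)(t),\ \varphi_1\otimes\dots\otimes\varphi_{|T|}\big\rangle\to0
\qquad\text{for all }T\in\cT,\ \varphi_m\in W^{1,\infty}(\R)
\end{equation}
holds at $t=0$, then it holds uniformly in $t\in[0,t_*]$.
\end{thm}

The proof combines two known ideas.
\begin{itemize}
\item We compare the neurons with independent ones driven by the same noise. This is the classical coupling of \cite{Sz}, used for spiking neurons in \cite{FL} and for sparse weights in \cite{JPS}. We apply it conditionally on $X_0$, which is why correlations in the initial data are harmless.
\item Functions indexed by rooted trees form an algebra, which appears in \cite{JPS} and in \cite[Section~4]{JZ}. Greb\'ik and Rocha \cite{GrRo} applied the Stone--Weierstrass theorem to such functions in their theory of fractional isomorphism of graphons. Related approximation results are known for graph neural networks, see \cite{BLHVM}, and \cite{AGL} for sparse graphs.
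\end{itemize}
What we add is the observation that the Picard iterates of the dynamics lie in the uniform closure of that algebra. This replaces the stability analysis of the hierarchy. No result of the papers above is used in the proof.

The approximation by polynomials gives no rate in terms of the initial error. In particular, we do not reprove the H\"older-type estimate for general solutions of the hierarchy, \cite[Theorem~2.6]{JZ}, through which Theorem~\ref{thm:JZ} was first obtained.

Section~\ref{sec:approx} states the approximation results and deduces both theorems from them. The properties of the algebra are proved in Section~\ref{sec:algebra}, and the estimates on the dynamics in Section~\ref{sec:dynamics}.

\section{Approximating the dynamics by tree polynomials}\label{sec:approx}

From now on the assumptions of Theorem~\ref{thm:main} are in force. We fix $M\ge1$ that bounds all of $\sum_j|w_{i,j;N}|$, $|w|(\xi,[0,1])$ and $f(t,\xi,\R)$. Constants $C$ depend only on $t_*,\sigma,\mu,\nu$ and $M$, while constants $C_k$ may also depend on $k$. For a path $H$ we write $\|H\|_t=\sup_{s\le t}|H_s|$.

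\subsection{A single neuron with a prescribed input}

Let $B$ be a Brownian motion and $\Pi$ a Poisson measure as above, both relative to some filtration. An \emph{input} is an adapted c\`adl\`ag process $H$ with $H_0=0$. For $x\in\R$, let $Y=Y^{x,H}$ solve
\begin{equation}\label{eq:single}
Y_t=x+\int_0^t\mu(Y_s)\,\rd s+\sigma B_t+H_t-\int_0^t\!\!\int_0^\infty Y_{s^-}\mathbf 1\{z\le\nu(Y_{s^-})\}\,\Pi(\rd z,\rd s).
\end{equation}
Only the finitely many atoms of $\Pi$ with $z\le\|\nu\|_\infty$ and $s\le t_*$ matter, and between them \eqref{eq:single} is a Lipschitz integral equation. It therefore has a unique solution, constructed path by path, and so does \eqref{eq:network}. Neuron $i$ of the network is the solution of \eqref{eq:single} with noise $(B^i,\Pi^i)$ and input $H^i$.

\begin{lem}\label{lem:single}
For two neurons driven by the same noise, $\varphi\in W^{1,\infty}(\R)$ and $t\le t_*$,
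\[
\E\big|\varphi(Y^{x,H}_t)-\varphi(Y^{x',H'}_t)\big|\le C\|\varphi\|_{W^{1,\infty}}\big(|x-x'|+\E\|H-H'\|_t\big).
\]
\end{lem}

For a deterministic input $h$ we set $U_t\varphi(x,h)=\E\,\varphi(Y^{x,h}_t)$. Each fiber of the Vlasov equation describes such a neuron, with the input
\[
H^\xi_t=\int_0^t\!\!\int_0^1J_f(s,\zeta)\,w(\xi,\rd\zeta)\,\rd s .
\]

\begin{lem}\label{lem:fiber}
For a.e.\ $\xi$, all $t\le t_*$ and all $\varphi\in W^{1,\infty}(\R)$,
\[
\langle f(t,\xi),\varphi\rangle=\int_\R U_t\varphi(x,H^\xi)\,f(0,\xi,\rd x).
\]
\end{lem}

Both lemmas are proved in Section~\ref{sec:dynamics}.

\subsection{From the initial data to an algebra of functions}

We place all the networks, with all their possible initial configurations, in one space together with the limit. Let $V$ be the disjoint union of the sets
\[
V_N=\R^N\times\{1,\dots,N\}\qquad\text{and}\qquad V_\infty=\R\times[0,1].
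\]
The initial potential is the function $\chi:V\to\R$ given by $\chi(\bx,i)=x_i$ and $\chi(x,\xi)=x$. Let $\pi_N$ be the product of $\law(X_0)$ and the uniform probability on $\{1,\dots,N\}$, and let $\pi_\infty=f(0,\xi,\rd x)\,\rd\xi$. On the space $\mathcal B$ of bounded Borel functions on $V$, with the supremum norm, define
\[
WF(\bx,i)=\sum_jw_{i,j;N}F(\bx,j),\qquad
WF(x,\xi)=\int_0^1\!\!\int_\R F(y,\zeta)\,f(0,\zeta,\rd y)\,w(\xi,\rd\zeta).
\]
This operator has norm at most $M^2$.

For $T\in\cT$ and $F_1,\dots,F_k\in\mathcal B$, define $P_l=F_l\prod_{m:\,p(m)=l}WP_m$ for $l=k,\dots,1$, and set $T[F_1,\dots,F_k]=P_1$. Expanding the recursion gives
\begin{align}
\int T[F_1,\dots,F_k]\,\rd\pi_N&=\frac1N\sum_{\mathbf i}w_{N,T}(\mathbf i)\,\E\prod_{m=1}^kF_m(X_0,i_m),\label{eq:treeN}\\
\int T[F_1,\dots,F_k]\,\rd\pi_\infty&=\int_{[0,1]^k}\prod_{m=1}^k\Big(\int_\R F_m(x,\xi_m)\,f(0,\xi_m,\rd x)\Big)\,w_T(\rd\xi).\label{eq:treeinf}
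\end{align}

\begin{defi}
A \emph{tree polynomial} is a finite linear combination of functions of the form $T[\varphi_1\circ\chi,\dots,\varphi_{|T|}\circ\chi]$, with $T\in\cT$ and $\varphi_m\in W^{1,\infty}(\R)$. We denote by $\cA$ the closure of the tree polynomials in $\mathcal B$.
\end{defi}

Let $\cK$ be the set of paths on $[0,t_*]$ that start at $0$ and are Lipschitz with constant $M^2\|\nu\|_\infty$. It is compact for the uniform norm. The next result is proved in Section~\ref{sec:algebra}.

\begin{prop}\label{prop:algebra}
The space $\cA$ has the following properties.
\begin{itemize}
\item[(i)] It is an algebra containing the constants, and $W\cA\subset\cA$.
\item[(ii)] For every $F\in\cA$, $\int F\,\rd\pi_N\to\int F\,\rd\pi_\infty$.
\item[(iii)] Let $h:V\to\cK$ satisfy $h_t\in\cA$ for every $t$. Then $\Phi(\chi,h)\in\cA$ for every bounded Lipschitz function $\Phi:\R\times\cK\to\R$.
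\end{itemize}
\end{prop}

\subsection{The Picard iterates}

Define $h^n:V\to\cK$ by
\begin{equation}\label{eq:picard}
h^0=0,\qquad h^{n+1}_t=W\Big(\int_0^tU_s\nu(\chi,h^n)\,\rd s\Big).
\end{equation}
The values lie in $\cK$ because $|U_s\nu|\le\|\nu\|_\infty$ and $\|W\|\le M^2$. By Lemma~\ref{lem:single}, the functions $\int_0^tU_s\nu\,\rd s$ and $U_t\varphi$ are bounded and Lipschitz on $\R\times\cK$. Parts (i) and (iii) of Proposition~\ref{prop:algebra} then give, by induction on $n$,
\begin{equation}\label{eq:key}
h^n_t\in\cA,\qquad U_t\varphi(\chi,h^n)\in\cA\qquad\text{for all }n\ge0,\ t\le t_*,\ \varphi\in W^{1,\infty}(\R).
\end{equation}

These iterates approximate the true inputs, both in the networks and in the limit. Write $\E_\bx$ for the expectation when \eqref{eq:network} starts from $X_0=\bx$. On $V_\infty$ the path $h^n$ depends only on $\xi$, and we denote it by $h^n(\xi)$.

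\begin{prop}\label{prop:picard}
There is a sequence $\delta_n\to0$ such that, for all $n$, all $N$, all $(\bx,i)\in V_N$ and a.e.\ $\xi$,
\[
\E_\bx\|H^i-h^n(\bx,i)\|_{t_*}\le C\sqrt{\bar w_N}+\delta_n,\qquad
\|H^\xi-h^n(\xi)\|_{t_*}\le\delta_n .
\]
\end{prop}

The proof is given in Section~\ref{sec:dynamics}.

\subsection{Proving the main theorems from the approximation results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T\in\cT$ with $k$ vertices and $\varphi=\varphi_1\otimes\dots\otimes\varphi_k$, with $\|\varphi_m\|_{W^{1,\infty}}\le1$. By \eqref{eq:key} and Proposition~\ref{prop:algebra}(i), the function
\[
Q^n_t=T\big[U_t\varphi_1(\chi,h^n),\dots,U_t\varphi_k(\chi,h^n)\big]
\]
belongs to $\cA$.

Given $\bx\in\R^N$, let $Y^i$ solve \eqref{eq:single} with noise $(B^i,\Pi^i)$, initial value $x_i$ and the deterministic input $h^n(\bx,i)$. The $Y^i$ are independent. We replace the $X^{i_m}$ by the $Y^{i_m}$ one at a time, using Lemma~\ref{lem:single} and Proposition~\ref{prop:picard}. For distinct $i_1,\dots,i_k$ this gives
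\[
\Big|\E_\bx\prod_{m=1}^k\varphi_m(X^{i_m}_t)-\prod_{m=1}^kU_t\varphi_m\big(x_{i_m},h^n(\bx,i_m)\big)\Big|\le Ck\big(\sqrt{\bar w_N}+\delta_n\big).
\]
Integrate against $\law(X_0)$, multiply by $w_{N,T}(\mathbf i)/N$ and sum over distinct indices. Lemma~\ref{lem:weights} bounds both the total weight and the tuples of \eqref{eq:treeN} that are missing from this sum. Hence
\begin{equation}\label{eq:errN}
\Big|\langle\tau_N(T)(t),\varphi\rangle-\int Q^n_t\,\rd\pi_N\Big|\le C_k\big(\sqrt{\bar w_N}+\delta_n\big).
\end{equation}
Similarly, Lemmas~\ref{lem:single} and~\ref{lem:fiber} and Proposition~\ref{prop:picard} show that, for a.e.\ $\xi$,
\[
\Big|\langle f(t,\xi),\varphi_m\rangle-\int_\R U_t\varphi_m(x,h^n(\xi))\,f(0,\xi,\rd x)\Big|\le C\delta_n ,
\]
so that \eqref{eq:treeinf} yields
\begin{equation}\label{eq:errinf}
\Big|\langle\tau_\infty(T)(t),\varphi\rangle-\int Q^n_t\,\rd\pi_\infty\Big|\le C_k\delta_n .
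\end{equation}

For fixed $n$ and $t$, Proposition~\ref{prop:algebra}(ii) gives $\int Q^n_t\,\rd\pi_N\to\int Q^n_t\,\rd\pi_\infty$. This convergence is uniform in $t$ by equicontinuity. Indeed, a neuron with input in $\cK$ fires in $(s,t]$ with probability at most $\|\nu\|_\infty(t-s)$, and otherwise it moves by at most $C(t-s)+\sigma|B_t-B_s|$. Therefore $\|Q^n_t-Q^n_s\|_\infty\le C_k\sqrt{t-s}$. Together with \eqref{eq:errN} and \eqref{eq:errinf}, this proves
\[
\limsup_{N\to\infty}\ \sup_{t\le t_*}\big|\langle\tau_N(T)(t)-\tau_\infty(T)(t),\varphi\rangle\big|\le C_k\delta_n .
\]
It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JZ}]
By (c), the measures $|\tau_N|(T)(0)$ are tight for each $T$. The convergence in (d) thus extends to bounded continuous test functions, and \eqref{eq:conv} holds at $t=0$. Theorem~\ref{thm:main} gives \eqref{eq:conv} at all times. Tensor products of functions in $C_c^\infty(\R)$ span a dense subspace of $C_0(\R^k)$, and the $\tau_N(T)(t)$ are bounded in total variation by Lemma~\ref{lem:weights}. Weak-* convergence follows.
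\end{proof}

In Theorem~\ref{thm:JZ} the convergence also holds against all bounded continuous functions. Indeed, restarting \eqref{eq:network} at the last spike of neuron $i$ gives
\[
|X^i_t|\le|X^i_0|+\|\mu\|_\infty t+2\sigma\|B^i\|_t+\sum_j|w_{i,j;N}|S^j_t .
\]
So $\Pb(|X^i_t|>2R)\le\Pb(|X^i_0|>R)+C/R$, and $|\tau_N|(T)(t)$ inherits the tightness of $|\tau_N|(T)(0)$.

\section{The algebra of tree polynomials}\label{sec:algebra}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
(i) The tree with one vertex gives all the functions $\varphi\circ\chi$, including the constants. Think of $T[\varphi_1\circ\chi,\dots,\varphi_k\circ\chi]$ as a tree whose vertices carry the labels $\varphi_m$. To multiply two such functions, merge the two roots and multiply their labels. To apply $W$, attach the root to a new root with label $1$. Tree polynomials are therefore stable under both operations, and by continuity so is $\cA$.

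(ii) Let $F=T[\varphi_1\circ\chi,\dots,\varphi_k\circ\chi]$ and $\varphi=\varphi_1\otimes\dots\otimes\varphi_k$. By \eqref{eq:treeN}, \eqref{eq:treeinf} and Lemma~\ref{lem:weights},
\[
\int F\,\rd\pi_N=\langle\tau_N(T)(0),\varphi\rangle+O(\bar w_N),\qquad
\int F\,\rd\pi_\infty=\langle\tau_\infty(T)(0),\varphi\rangle .
\]
The claim for $F$ is thus the assumption \eqref{eq:conv} at $t=0$. It extends to $\cA$ by linearity and density, because $\pi_N$ and $\pi_\infty$ have mass at most $M$.

(iii) The functions $\psi\in C(\cK)$ such that $\psi\circ h\in\cA$ form a closed subalgebra of $C(\cK)$. It contains the constants and the evaluations $\gamma\mapsto\gamma_t$, which separate the points of $\cK$. By the Stone--Weierstrass theorem it is all of $C(\cK)$.

Now cover $\cK$ by finitely many open balls of radius $\varepsilon$, with centers $\gamma^l\in\cK$, and let $(\psi_l)$ be a continuous partition of unity subordinate to them. Then
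\[
\Big\|\Phi(\chi,h)-\sum_l\Phi(\chi,\gamma^l)\,\psi_l(h)\Big\|_\infty\le\varepsilon\operatorname{Lip}(\Phi).
\]
The sum belongs to $\cA$, since $\Phi(\cdot,\gamma^l)\in W^{1,\infty}(\R)$ and $\psi_l(h)\in\cA$. As $\varepsilon$ is arbitrary and $\cA$ is closed, $\Phi(\chi,h)\in\cA$.
\end{proof}

\section{Proofs of the estimates on the dynamics}\label{sec:dynamics}

\subsection{Stability of a single neuron}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Write $Y,Y'$ for the two neurons and set $D=|x-x'|+2\|H-H'\|_t$. Let $\theta$ be the first time at which exactly one of them fires.

Take $s\le t$ with $s<\theta$. Let $r$ be the time of the last spike in $[0,s]$, which is common to both neurons, with $r=0$ if there is none. For $r\le s'\le s$,
\[
Y_{s'}-Y'_{s'}=c+(H-H')_{s'}+\int_r^{s'}\big(\mu(Y_q)-\mu(Y'_q)\big)\,\rd q,
\]
where $c=x-x'$ if there is no spike and $c=-(H-H')_{r^-}$ otherwise. Gronwall's lemma gives
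\begin{equation}\label{eq:before}
|Y_s-Y'_s|\le e^{\|\mu'\|_\infty t_*}D\qquad\text{for }s\le t,\ s<\theta .
\end{equation}
The time $\theta$ is the first jump of a counting process with intensity $|\nu(Y_{s^-})-\nu(Y'_{s^-})|$. Hence, by \eqref{eq:before},
\[
\Pb(\theta\le t)=\E\int_0^{t\wedge\theta}|\nu(Y_s)-\nu(Y'_s)|\,\rd s\le C\,\E D .
\]
To conclude, bound $|\varphi(Y_t)-\varphi(Y'_t)|$ by $2\|\varphi\|_\infty$ on $\{\theta\le t\}$, and use \eqref{eq:before} on the complement.
\end{proof}

\subsection{The fibers of the Vlasov equation}

\begin{proof}[Proof of Lemma~\ref{lem:fiber}]
We use the standard duality argument. Fix $\xi$ such that \eqref{eq:weak} holds, and regard
\[
v(s,x)=\mu^*_f(s,\xi,x)=\mu(x)+\dot H^\xi_s
\]
as a given drift, so that \eqref{eq:weak} is linear. By It\^o's formula, $g_t=\int\law(Y^{x,H^\xi}_t)\,f(0,\xi,\rd x)$ solves this linear equation as well. So does $d_t=f(t,\xi)-g_t$, which is bounded in total variation and vanishes at $t=0$. We must show that $d_t=0$.

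Mollifying $\mu$ and $\dot H^\xi$ gives smooth drifts $v^\varepsilon$ with bounded derivatives, such that $|\partial_xv^\varepsilon|\le\|\mu'\|_\infty$ and $\int_0^{t_*}\|v-v^\varepsilon\|_{L^\infty_x}\,\rd s\to0$. For $\varphi\in C_c^\infty(\R)$, let $u(s,x)=\E\,\varphi(Z_t)$, where $\rd Z_r=v^\varepsilon(r,Z_r)\,\rd r+\sigma\,\rd B_r$ and $Z_s=x$. Since the coefficients are smooth, for any $\sigma\ge0$ the function $u$ lies in $C^{1,2}_b([0,t]\times\R)$ and solves the backward Kolmogorov equation
\[
\partial_su+v^\varepsilon\partial_xu+\frac{\sigma^2}2\partial_x^2u=0,\qquad u(t,\cdot)=\varphi .
\]
Moreover $|u|\le\|\varphi\|_\infty$, and differentiating the flow gives $|\partial_xu|\le e^{\|\mu'\|_\infty t_*}\|\varphi'\|_\infty$. Testing the equation for $d$ with $u$, we find
\[
\langle d_t,\varphi\rangle=\int_0^t\big\langle d_s,\ (v-v^\varepsilon)\,\partial_xu+\nu\,(u(s,0)-u)\big\rangle\,\rd s .
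\]
Let $\varepsilon\to0$ and then take the supremum over $\|\varphi\|_\infty\le1$. This gives $\|d_t\|_{TV}\le2\|\nu\|_\infty\int_0^t\|d_s\|_{TV}\,\rd s$, and $d=0$ by Gronwall's lemma.
\end{proof}

\subsection{Convergence of the Picard iterates}

\begin{proof}[Proof of Proposition~\ref{prop:picard}]
Fix $N$ and $\bx$, write $w_{ij}=w_{i,j;N}$, and set
\[
e_n(t)=\max_i\E_\bx\|H^i-h^n(\bx,i)\|_t .
\]
We have $e_0\le M\|\nu\|_\infty t_*$. As before, let $Y^j$ be the independent neurons with noise $(B^j,\Pi^j)$, initial value $x_j$ and input $h^n(\bx,j)$. Let $\tilde S^j_t=S^j_t-\int_0^t\nu(X^j_s)\,\rd s$. By \eqref{eq:picard},
\begin{align*}
H^i_t-h^{n+1}_t(\bx,i)={}&\sum_jw_{ij}\tilde S^j_t+\int_0^t\sum_jw_{ij}\big(\nu(Y^j_s)-\E\,\nu(Y^j_s)\big)\,\rd s\\
&+\int_0^t\sum_jw_{ij}\big(\nu(X^j_s)-\nu(Y^j_s)\big)\,\rd s .
\end{align*}
The $\tilde S^j$ are orthogonal martingales with $\E_\bx|\tilde S^j_t|^2\le\|\nu\|_\infty t$. By Doob's inequality, the expected supremum of the first term is at most $C(\sum_jw_{ij}^2)^{1/2}\le C\sqrt{\bar w_N}$. The second term obeys the same bound, because its integrand is a sum of independent centered variables with total variance at most $\|\nu\|_\infty^2\sum_jw_{ij}^2$. Lemma~\ref{lem:single} bounds the expected supremum of the third term by $C\int_0^te_n$. For a sufficiently large constant $C_0$, depending only on $t_*,\sigma,\mu,\nu$ and $M$, we therefore have
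\[
e_0\le C_0,\qquad e_{n+1}(t)\le C_0\sqrt{\bar w_N}+C_0\int_0^te_n(s)\,\rd s .
\]
By induction, $e_n(t)\le C_0e^{C_0t}\sqrt{\bar w_N}+C_0(C_0t)^n/n!$.

In the limit there are no fluctuation terms. Lemma~\ref{lem:fiber} and \eqref{eq:null} give, for a.e.\ $\xi$ and all $t$,
\[
H^\xi_t-h^{n+1}_t(\xi)=\int_0^t\!\!\int_0^1\!\!\int_\R\big[U_s\nu(y,H^\zeta)-U_s\nu(y,h^n(\zeta))\big]\,f(0,\zeta,\rd y)\,w(\xi,\rd\zeta)\,\rd s .
\]
By Lemma~\ref{lem:single}, the bracket is at most $C\|H^\zeta-h^n(\zeta)\|_s$ in absolute value, and $\|H^\xi\|_{t_*}\le C$. Enlarging $C_0$ if necessary and using \eqref{eq:null} at each step, the same induction shows that $\|H^\xi-h^n(\xi)\|_t\le C_0(C_0t)^n/n!$ for a.e.\ $\xi$ and all $t$. Both estimates thus hold with $\delta_n=C_0(C_0t_*)^n/n!$.
\end{proof}

\end{document}
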